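\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Nowhere Delta-Convex Function That Is Delta-Convex along All Delta-Convex Curves and Hypersurfaces
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 26B25; Secondary 46E35, 47H30, 42B25, 42B35.
\endgraf {\it Key words and phrases.} difference of convex functions, composition, Hedberg inequality, convexification, ball Banach function space.}}
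\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge2$, and call a function delta-convex (DC) if it is a difference of two convex functions. Vesel\'y and Zaj\'\i\v cek asked in 1989 whether a function on $\R^k$ must be DC if its composition with every DC curve is DC, either with or without a uniform bound. In this article, both questions are answered in the negative for every $k\ge2$. We construct $f\in C^1(\R^k)$ which is DC on no ball, although $f\circ g$ is DC for every DC map $g$ on a domain of dimension less than $k$. The gradient of $f$ may obey any prescribed modulus of continuity weaker than the Lipschitz one. As applications, we show that Aleksandrov's theorem on second-order differentiability extends to functions with the uniform bound if and only if $k=2$, and that $f$ operates on second-order Sobolev spaces. The main tool is a Hedberg-type inequality between a ball Banach function space $X$ and its convexification $X^2$, whose leading constant is governed by a condition on single segments.
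\end{abstract}

\section{Introduction}

Differences of convex functions, or DC functions, are a standard class of nonsmooth functions in optimization and in metric geometry (see \cite{AB,BB}). Their study in several variables was begun by Aleksandrov \cite{A49}, and Hartman \cite{Ha} proved that the class is local and stable under composition. A function of one variable is DC precisely when it is a primitive of a function of locally bounded variation. No comparably simple test is known in higher dimensions.

It is natural to try to reduce the matter to one variable. Convexity can be tested on lines, and Boman \cite{Bo} proved that smoothness can be tested on smooth curves. Let $D\subset\R^k$ be open and convex and let $f$ be continuous on $D$. Vesel\'y and Zaj\'\i\v cek \cite{VZ89} asked the following (see also \cite{VZ18}).
\begin{itemize}
\item[(Q1)] If $f\circ\gamma$ is DC for every DC curve $\gamma:(0,1)\to D$, is $f$ DC?
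\item[(Q2)] Is $f$ DC if, in addition, there are constants $a,b$ such that, for all these curves,
\begin{equation}\label{vz}
\Var\big((f\circ\gamma)'\big)\le a\Var(\gamma')+b\Lip(\gamma)\,?
\end{equation}
\end{itemize}
For the infinite-dimensional versions, see Duda et al.\ \cite{DVZ}. Prudnikov \cite{Pr} published a criterion in terms of convex curves which would have given a positive answer in the plane. Vesel\'y and Zaj\'\i\v cek \cite{VZ18} refuted it by constructing a non-DC function which is DC along all convex curves, and they recorded that their problem remains open for every $k\ge2$. We know of no later progress.

In a different area, Chen et al.\ \cite{CJY} studied the fractional integral $I_\alpha$ on the ball Banach function spaces $X$ of Sawano et al.\ \cite{SHYY} and on the associated Hardy spaces. They chose the convexification $X^\beta$ as the target and showed that, under hypotheses on the maximal operator, boundedness is equivalent to a condition on single balls. In \cite[Theorem 3.3]{CJY} they cut the operator at a radius adapted to the function, as Hedberg \cite{He} did. The maximal operator handles the local part and the ball condition handles the rest. In \cite[Theorem 3.20]{CJY} they pass from weights to general spaces by the algorithm of Rubio de Francia \cite{Ru}.

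In this article, we answer (Q1) and (Q2) in the negative for every $k\ge2$. In fact, we construct a nowhere DC function $f\in C^1(\R^k)$ which satisfies \eqref{vz} on every bounded $D$ and has the following property: for a DC map $g$ from a domain of any dimension into $\R^k$, the function $f\circ g$ is DC if and only if $\rank\nabla g<k$ almost everywhere. Thus even testing on all DC hypersurfaces does not suffice.

The difficulty is that DC curves form an infinite-dimensional family and can bend to follow the oscillations of $f$. To overcome it, we prove an estimate of the form
\begin{equation}\label{idea}
\big\|\nabla^2(F\circ g)\big\|_X\le \varepsilon\|\nabla g\|_{X^2}^2+C_F\big\|\nabla^2g\big\|_X,
\end{equation}
in which $\varepsilon$ is governed by a condition on single straight segments. The cut is made at the radius $1/|\nabla g|$. If $F$ is replaced by $\lambda^2F(\cdot/\lambda)$, the term in $X^2$ is unchanged, whereas $C_F$ is multiplied by $\lambda$. So, for small $\lambda$, curves detect little more than lines do. For periodic $F$, however, this rescaling does not reduce the convexity needed to represent $F$. The estimate \eqref{idea} resembles \cite[Theorem 3.3]{CJY} in form, and we follow \cite{CJY} in using convexification and extrapolation to obtain it for general $X$; their theorems on $I_\alpha$ are not needed.

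The rest of the article has three parts.

Section \ref{s2} collects the facts we use about DC maps, ball Banach function spaces and weights.

Section \ref{s3} contains the inequality behind \eqref{idea} (Theorem \ref{t-hed}) and the main result (Theorem \ref{t-main}).

Section \ref{s4} gives applications to second-order differentiability (Theorem \ref{t-alex}) and to superposition operators on Sobolev spaces (Theorem \ref{t-sob}).

We close this section by fixing notation. Throughout, $k\ge2$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or tensor, and also Lebesgue measure. We write $A\lesssim B$ for $A\le CB$, where the constant $C$ may change between occurrences. The standard basis vectors are $e_i$, the mean of $\phi$ over $Q$ is $\phi_Q$, and
$$\Delta_h^2u(y):=u(y+h)+u(y-h)-2u(y).$$
Periodic always means $\Z^k$-periodic.

\section{Preliminaries}\label{s2}

We begin with DC maps and their controls, following \cite{VZ89}.

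\begin{definition}
A function on an open convex set $\Omega\subset\R^d$ is \emph{DC} if it is a difference of two convex functions on $\Omega$. A map into $\R^k$ is DC if its components are. A function $u$ on a convex set $U$ \emph{controls} $g:U\to\R^k$ if $u+\xi\cdot g$ is convex whenever $|\xi|\le1$. For real-valued $g$, this means that $u\pm g$ are convex.
\end{definition}

\begin{remark}\label{r-dc}
\begin{enumerate}
\item[(i)] A map is DC if and only if it has a control. Indeed, if $g_i=a_i-b_i$ with $a_i,b_i$ convex, then $\sum_i(a_i+b_i)$ is a control; conversely, $g_i=(u+g_i)-u$. A control plus a convex function is again a control.
\item[(ii)] A continuous map $\gamma$ on an open interval is DC if and only if the distribution $\gamma''$ is a locally finite measure. Its total variation is denoted by $\Var(\gamma')$.
\item[(iii)] A locally DC function on an open convex subset of $\R^d$ is DC, and a composition of locally DC maps is locally DC \cite{Ha}.
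\item[(iv)] A locally DC bi-Lipschitz bijection between open subsets of $\R^k$ has a locally DC inverse \cite[Theorem 5.2]{VZ89}. We use this only for the necessity in Theorem \ref{t-main}(iii).
\end{enumerate}
\end{remark}

The next observation underlies the composition theorems of \cite{Ha,VZ89}.

\begin{lemma}\label{l-comp}
Let $u$ control $g$ on a convex set $U$. If $\Phi$ is convex and $L$-Lipschitz on a convex set containing $g(U)$, then $\Phi\circ g+Lu$ is convex on $U$.
\end{lemma}

\begin{proof}
Let $z=tx+(1-t)y$ with $x,y\in U$ and $t\in[0,1]$. Taking the supremum over $\xi$ in the definition of a control gives
$$|tg(x)+(1-t)g(y)-g(z)|\le tu(x)+(1-t)u(y)-u(z)=:J.$$
Hence $\Phi(g(z))\le t\Phi(g(x))+(1-t)\Phi(g(y))+LJ$, which is the assertion.
\end{proof}

The following notions are taken from \cite{SHYY}.

\begin{definition}
A Banach space $X$ of measurable functions on $\R^n$, with $\|h\|_X:=\infty$ for $h\notin X$, is a \emph{ball Banach function space} if
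\begin{enumerate}
\item[(i)] $|h_1|\le|h_2|$ implies $\|h_1\|_X\le\|h_2\|_X$;
\item[(ii)] $0\le h_j\uparrow h$ implies $\|h_j\|_X\uparrow\|h\|_X$;
\item[(iii)] for each ball $B$, one has $\mathbf 1_B\in X$ and $\int_B|h|\le C_B\|h\|_X$.
\end{enumerate}
The \emph{associate space} $X'$ and the \emph{$2$-convexification} $X^2$ have the norms
$$\|h\|_{X'}:=\sup_{\|\phi\|_X=1}\int|h\phi|,\qquad \|h\|_{X^2}:=\big\||h|^2\big\|_X^{1/2}.$$
\end{definition}

By the Lorentz--Luxemburg theorem (see \cite[Lemma 3.21]{CJY}), $X''=X$ with equal norms. Let $\cM$ be the Hardy--Littlewood maximal operator. We need one hypothesis on $X$, which holds for $L^p(\R^n)$ with $1\le p<\infty$.

\begin{assumption}\label{ass}
$X$ is a ball Banach function space on $\R^n$, and $\cM$ is bounded on $X'$.
\end{assumption}

\begin{remark}
\begin{enumerate}
\item[(i)] Let $w$ be a weight with $\cM w\le Kw$ almost everywhere, and write $w(S):=\int_Sw$. There is a $\delta>0$ such that, for all cubes $Q$ and measurable $S\subset Q$,
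\begin{equation}\label{a1}
\frac{w(Q)}{|Q|}\lesssim\operatorname*{ess\,inf}_Qw,\qquad w(S)\lesssim\Big(\frac{|S|}{|Q|}\Big)^\delta w(Q).
\end{equation}
Here $\delta$ and the constants depend only on $n$ and $K$ \cite[Chapter 7]{Du}. For $w\equiv1$ one can take $\delta=1$.
\item[(ii)] Let $Q$ be a cube of side $R$ and $\phi\in W^{1,1}(Q)$. For almost every $x\in Q$,
\begin{equation}\label{pot}
|\phi(x)-\phi_Q|\lesssim\int_Q\frac{|\nabla\phi(y)|}{|x-y|^{n-1}}\,dy,\qquad
\int_Q\frac{|h(y)|}{|x-y|^{n-1}}\,dy\lesssim R\,\cM h(x).
\end{equation}
The first estimate is \cite[Lemma 7.16]{GT}. The second follows by summing over dyadic annuli and is the local half of Hedberg's argument.
\end{enumerate}
\end{remark}

\section{Compositions with DC Maps}\label{s3}

We first derive an estimate for all maps from a condition on single segments, and then use it to construct the counterexample.

\begin{definition}
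Let $\eta,\tau\in(0,1]$. A closed set $E\subset\R^k$ is \emph{$(\eta,\tau)$-thin} if every segment of length at most $2$ meets $\{y:\dist(y,E)\le\tau\}$ in a set of length at most $\eta$.
\end{definition}

\begin{theorem}\label{t-hed}
Let $X$ satisfy Assumption \ref{ass}. There are $C,\delta>0$, depending only on $n$ and $\|\cM\|_{X'\to X'}$, such that, for every $(\eta,\tau)$-thin set $E$, every $\lambda>0$ and every $g\in W^{2,1}_{\rm loc}(\R^n;\R^k)$,
\begin{equation}\label{hed}
\big\|\mathbf 1_{\lambda E}(g)\nabla g\big\|_{X^2}^2\le C\eta^\delta\|\nabla g\|_{X^2}^2+\frac{C\lambda}{\eta\tau}\big\|\nabla^2g\big\|_X.
\end{equation}
For $X=L^1(\R^n)$ one can take $\delta=1$.
\end{theorem}

The theorem rests on its weighted case. In the proof we localize to dyadic levels of the gradient, in the manner of Maz'ya's truncation method \cite{Ma}.

\begin{lemma}\label{l-w}
Let $w$ and $\delta$ be as in \eqref{a1}, and $E$ and $g$ as in Theorem \ref{t-hed}. Then, with a constant depending only on $n$ and $K$,
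$$\int_{\{g\in E\}}|\nabla g|^2w\lesssim\eta^\delta\int_{\R^n}|\nabla g|^2w+\frac1{\eta\tau}\int_{\R^n}|\nabla^2g|\,w.$$
\end{lemma}

\begin{proof}
Fix $i$ and put $G:=\partial_ig$. For $l\in\Z$, let
$$\Sigma_l:=\{2^l\le|G|<2^{l+1},\ g\in E\},\qquad\Omega_l:=\{2^{l-1}<|G|<2^{l+2}\}.$$
Each point lies in at most three of the sets $\Omega_l$. It therefore suffices to show that, for each dyadic cube $Q$ of side $R:=2^{-l}$,
\begin{equation}\label{loc}
4^lw(\Sigma_l\cap Q)\lesssim\eta^\delta4^lw(\Omega_l\cap Q)+\frac1{\eta\tau}\int_{\Omega_l\cap Q}|\nabla G|\,w,
\end{equation}
and then to sum over $Q$, $l$ and $i$.

If $\int_{\Omega_l\cap Q}|\nabla G|\ge\eta\tau4^l|Q|$, then by \eqref{a1} the last term in \eqref{loc} already dominates $4^lw(Q)$. So assume the opposite inequality.

Slice $Q$ into segments $I$ of length $R$ parallel to $e_i$. On almost every $I$, the map $g$ has a $C^1$ representative whose derivative $G$ is absolutely continuous. Call $I$ \emph{bent} if
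$$\int_{I\cap\Omega_l}|\partial_iG|\ge\tau2^{l-1}.$$
By Chebyshev's inequality, the union of the bent segments has measure at most $2\eta|Q|$.

Suppose that $I$ is not bent and contains a point $t_0$ with $2^l\le|G(t_0)|<2^{l+1}$. Then $|G-G(t_0)|<\tau2^{l-1}$ on $I$. Otherwise, the open interval between $t_0$ and the nearest point of equality would lie in $\Omega_l$, and $I$ would be bent. Consequently
$$|g(t)-g(t_0)-(t-t_0)G(t_0)|\le\tau\qquad(t\in I).$$
The affine map $t\mapsto g(t_0)+(t-t_0)G(t_0)$ runs through a segment of length at most $2$ at speed at least $2^l$. Since $E$ is thin, $\{t\in I:g(t)\in E\}$ has length at most $\eta R$. Thus $|\Sigma_l\cap Q|\le3\eta|Q|$, and \eqref{a1} gives
\begin{equation}\label{small}
w(\Sigma_l\cap Q)\lesssim\eta^\delta w(Q).
\end{equation}

It remains to replace $w(Q)$ by $w(\Omega_l\cap Q)$. Take $\chi\in C_c^\infty((1/2,4))$ with $\mathbf 1_{[1,2]}\le\chi\le1$, and let $\phi:=\chi(R|G|)$. Then $\mathbf 1_{\Sigma_l}\le\phi\le\mathbf 1_{\Omega_l}$ and $|\nabla\phi|\lesssim R|\nabla G|\mathbf 1_{\Omega_l}$. We have
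$$w(\Sigma_l\cap Q)\le\phi_Q\,w(\Sigma_l\cap Q)+\int_Q|\phi-\phi_Q|\,w.$$
By \eqref{small} and \eqref{a1}, the first term is $\lesssim\eta^\delta\phi_Qw(Q)\lesssim\eta^\delta w(\Omega_l\cap Q)$. By \eqref{pot} and Fubini's theorem, the second is
$$\lesssim R\int_Q|\nabla\phi|\,\cM w\lesssim R^2\int_{\Omega_l\cap Q}|\nabla G|\,w.$$
Multiplication by $4^l=R^{-2}$ yields \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-hed}]
Replacing $g$ by $g/\lambda$, we may assume $\lambda=1$. The case $X=L^1(\R^n)$ is Lemma \ref{l-w} with $w\equiv1$. In general, let $\|h\|_{X'}=1$, put $K:=2\|\cM\|_{X'\to X'}$, and define
$$w:=\sum_{j\ge0}K^{-j}\cM^j|h|.$$
Then $|h|\le w$, $\|w\|_{X'}\le2$ and $\cM w\le Kw$. By Lemma \ref{l-w} and the definition of $X'$, the integral $\int\mathbf 1_E(g)|\nabla g|^2|h|$ is bounded by the right-hand side of \eqref{hed}. Now take the supremum over $h$ and use $X''=X$.
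\end{proof}

We come to the main result. Below, $\omega:(0,\infty)\to(0,\infty)$ is any nondecreasing function with $\omega(t)/t\to\infty$ as $t\to0$, and $\diam\gamma$ is the diameter of the range of $\gamma$.

\begin{theorem}\label{t-main}
Let $k\ge2$. There is a periodic $f\in C^1(\R^k)$, with $|\nabla f(y)-\nabla f(y')|\le\omega(|y-y'|)$ for $y\ne y'$, which has the following properties.
\begin{enumerate}
\item[\rm(i)] $f$ is not DC on any ball.
\item[\rm(ii)] For every DC curve $\gamma:(0,1)\to\R^k$, the function $f\circ\gamma$ is DC and, with $C$ independent of $\gamma$,
\begin{equation}\label{curve}
\Var\big((f\circ\gamma)'\big)\le C(1+\diam\gamma)\big[\Var(\gamma')+\Lip(\gamma)\big].
\end{equation}
\item[\rm(iii)] Let $\Omega\subset\R^d$ be open and convex, and let $g:\Omega\to\R^k$ be DC. Then $f\circ g$ is DC if and only if $\rank\nabla g<k$ almost everywhere. In particular, $f\circ g$ is DC whenever $d<k$.
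\item[\rm(iv)] For every $n$, every $X$ satisfying Assumption \ref{ass}, and every $g\in W^{2,1}_{\rm loc}(\R^n;\R^k)$ with $|\nabla g|\in X^2$ and $|\nabla^2g|\in X$, one has $f\circ g\in W^{2,1}_{\rm loc}(\R^n)$ and
\begin{equation}\label{chain}
\big\|\nabla^2(f\circ g)\big\|_X\le C_X\Big(\|\nabla g\|_{X^2}^2+\big\|\nabla^2g\big\|_X\Big).
\end{equation}
\end{enumerate}
\end{theorem}

The proof requires four lemmas. Fix $\psi\in C_c^\infty(B(0,1/2))$ with $|\psi|,|\nabla\psi|,|\nabla^2\psi|\le1$ and $\kappa:=\psi(0)>0$.

\begin{definition}
A \emph{pattern} is a triple $(Z,\tau,\eta)$, where $Z\subset\R^k$ is a nonempty periodic set whose distinct points are at least $\tau$ apart, and $E:=\{y:\dist(y,Z)\le\tau/2\}$ is $(\eta,\tau)$-thin. Its \emph{profile} is
$$F(y):=\tau^2\sum_{z\in Z}\psi\Big(\frac{y-z}\tau\Big).$$
\end{definition}

The summands have disjoint supports, so
\begin{equation}\label{prof}
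|F|\le\tau^2,\qquad|\nabla F|\le\tau,\qquad|\nabla^2F|\le\mathbf 1_E.
\end{equation}
The first lemma adds up rescaled profiles.

\begin{lemma}\label{l-sum}
Let $(Z_j,\tau_j,\eta_j)$, $j\ge j_0\ge1$, be patterns with profiles $F_j$, and suppose that $\sum_jj!\,\eta_j<\infty$. There are $\lambda_j\in(0,2^{-j}\tau_j]$ such that
$$f:=\sum_{j\ge j_0}f_j,\qquad f_j:=j!\,\lambda_j^2F_j(\cdot/\lambda_j),$$
converges in $C^1$, is periodic, and has the following properties.
\begin{enumerate}
\item[\rm(a)] $\nabla f$ has modulus of continuity $\omega$.
\item[\rm(b)] For each $j$, one can write $f(\lambda_j\,\cdot)/(j!\,\lambda_j^2)=P_j+F_j+R_j$, where $P_j$ is smooth, $|\nabla^2P_j|\le2/j$ and $\Lip(R_j)\le\kappa\tau_j/2$.
\item[\rm(c)] Theorem \ref{t-main}(iv) holds for each $X$ whose exponent $\delta$ in Theorem \ref{t-hed} satisfies $\sum_jj!\,\eta_j^\delta<\infty$.
\item[\rm(d)] Theorem \ref{t-main}(ii) holds.
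\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $\lambda_j$ successively, as reciprocals of integers, so small that
\begin{align}
j!\,\lambda_j&\le2^{-j}\eta_j\tau_j,\label{c1}\\
j!\,\lambda_j&\le2^{-j}\kappa\,i!\,\lambda_i\tau_i\quad\text{for }j_0\le i<j,\label{c2}\\
j!\,t&\le2^{-j}\omega(t)\quad\text{for }0<t\le2\lambda_j.\label{c3}
\end{align}
By \eqref{prof}, we have $|f_j|,|\nabla f_j|\le j!\,\lambda_j\le2^{-j}$ and $|\nabla^2f_j|\le j!$. This gives convergence in $C^1$. The modulus of continuity of $\nabla f_j$ is at most $j!\min\{t,2\lambda_j\}$, which is at most $2^{-j}\omega(t)$ by \eqref{c3} and the monotonicity of $\omega$. So (a) holds.

For (b), let $P_j$ and $R_j$ collect the terms of index below and above $j$, respectively. The bound for $P_j$ follows from $\sum_{i<j}i!\le2(j-1)!$, and the bound for $R_j$ from \eqref{c2}.

For (c), note that $\nabla g\in L^2_{\rm loc}$. Since $f_j$ is smooth with bounded derivatives, $f_j\circ g\in W^{2,1}_{\rm loc}$ and
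$$|\nabla^2(f_j\circ g)|\le j!\,\mathbf 1_{\lambda_jE_j}(g)|\nabla g|^2+j!\,\lambda_j|\nabla^2g|.$$
Theorem \ref{t-hed} and \eqref{c1} give
$$\big\|\nabla^2(f_j\circ g)\big\|_X\lesssim j!\,\eta_j^\delta\|\nabla g\|_{X^2}^2+2^{-j}\big\|\nabla^2g\big\|_X.$$
Hence $\sum_j\nabla^2(f_j\circ g)$ converges in $X$, and so in $L^1_{\rm loc}$. As $\sum_jf_j\circ g$ converges to $f\circ g$ in $W^{1,1}_{\rm loc}$, we obtain (c).

For (d), restrict $\gamma$ to a compact interval $[\alpha,\beta]\subset(0,1)$ and extend the restriction by constants to a continuous map $\widetilde\gamma$ on $\R$. Then $A:=\Var(\widetilde\gamma')$ is finite and $A\le\Var(\gamma')+2\Lip(\gamma)$. A mollification $g$ of $\widetilde\gamma$ satisfies $\|g''\|_{L^1}\le A$. Since $g'$ has compact support,
$$\int|g'|^2=-\int\big(g-\gamma(\alpha)\big)\cdot g''\le A\diam\widetilde\gamma.$$
By (c) with $X=L^1(\R)$ and $\delta=1$, we get $\|(f\circ g)''\|_{L^1}\lesssim(1+\diam\widetilde\gamma)A$. The functions $f\circ g$ converge uniformly to $f\circ\widetilde\gamma$, so $(f\circ\widetilde\gamma)''$ is a measure obeying the same bound. Letting $[\alpha,\beta]$ exhaust $(0,1)$ proves (d).
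\end{proof}

We now choose the patterns. Put $T:=1/(4k)$ and
$$\Gamma(t):=(t,t^2,\dots,t^k),\qquad0\le t\le T.$$
Then $|\Gamma|\le1/(2k)$, $|\Gamma'|\le2$ and $|\Gamma''|\le3$. For a positive integer $N$, let
\begin{equation}\label{Z}
\tau:=\frac TN,\qquad t_i:=\Big(i-\frac12\Big)\tau,\qquad Z:=\Z^k+\{\Gamma(t_1),\dots,\Gamma(t_N)\}.
\end{equation}
Distinct points of $Z$ are at least $\tau$ apart: within one copy of $\Gamma$ this is seen from the first coordinate, and different copies are at least $1/2$ apart. A \emph{plate} is a convex set of the form
$$\Pi=\{y:\ |y-y_0|\le1,\ \dist(y,H)\le\tau\},$$
where $H$ is an affine hyperplane through the \emph{center} $y_0$.

\begin{lemma}\label{l-plate}
There is a constant $C_1=C_1(k)$ such that, for all large $N$ and $\eta:=C_1\tau^{1/k}$, the triple $(Z,\tau,\eta)$ is a pattern. Moreover, if $F$ is its profile and $\Pi$ is a plate, there is a function $\Phi$, vanishing at the center of $\Pi$, such that $\Phi\pm F$ are convex and $\eta$-Lipschitz on $\Pi$.
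\end{lemma}

\begin{proof}
Fix a plate $\Pi$. For $z\in\Z^k$, the signed distance from $z+\Gamma(t)$ to $H$ is a polynomial
$$p_z(t)=c_z+\nu_1t+\dots+\nu_kt^k,\qquad|\nu|=1.$$
Since $p_z^2-9\tau^2$ has at most $2k$ zeros, counted with multiplicity, the set $\{t\in[0,T]:|p_z(t)|\le3\tau\}$ consists of at most $k$ intervals. Suppose that one of them has length $\ell>0$. By equivalence of norms on polynomials of degree at most $k$, all derivatives of $p_z$ are $\lesssim\tau\ell^{-k}$ on it. Taylor's formula then gives $1=|\nu|\lesssim\tau\ell^{-k}$, so $\ell\lesssim\tau^{1/k}$.

Only boundedly many copies $z+\Gamma$ come within distance $3\tau/2$ of $\Pi$. Hence, for some $C_0=C_0(k)\ge1$, the set
$$\{y\in\Pi:\dist(y,Z)\le3\tau/2\}$$
is covered by at most $C_0$ balls $B(y_m,\rho)$ of radius $\rho:=C_0\tau^{1/k}$. Put $\eta:=4C_0\rho$, which is at most $1$ for large $N$. Because $k\ge2$, each segment of length at most $2$ lies in a plate. So $E$ is $(\eta,\tau)$-thin.

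Finally, let $\Phi(y):=3\rho\sum_m(\rho^2+|y-y_m|^2)^{1/2}$, minus its value at $y_0$. This function is smooth, convex and $3C_0\rho$-Lipschitz. On each $B(y_m,\rho)$, the eigenvalues of its Hessian are at least $3\cdot2^{-3/2}>1$. By \eqref{prof}, the Hessians of $\Phi\pm F$ are nonnegative on $\Pi$, and $\Lip(\Phi\pm F)\le3C_0\rho+\tau\le\eta$.
\end{proof}

Thus little convexity is needed to control $F$ on a plate. In contrast, a fixed amount is needed around each lattice point.

\begin{lemma}\label{l-low}
There is $c_0=c_0(k,\kappa)>0$ such that the following holds for all large $N$. Let $F$ be the profile of \eqref{Z}, let $\Lip(R)\le\kappa\tau/2$, and let $z\in\Z^k$. If $u$ and $u+F+R$ are convex on $B(z,2)$, then
$$S:=\sum_{i=1}^k\Delta^2_{e_i}u(z)\ge c_0.$$
\end{lemma}

\begin{proof}
After translating and subtracting an affine function, we may assume that $z=0$ and $u\ge u(0)=0$. Then $0\le u\le S$ on the convex hull of the points $\pm e_i$, which contains $\overline B(0,1/k)$. So $u$ is $2kS$-Lipschitz on $\overline B(0,1/(2k))$. Both $u$ and $u+F+R$ are therefore $L$-Lipschitz on that ball, where $L:=2kS+2\tau$.

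The function $2t^2$ controls $\Gamma$. By Lemma \ref{l-comp}, the functions
$$v(t):=u(\Gamma(t))+2Lt^2\qquad\text{and}\qquad v+(F+R)\circ\Gamma$$
are convex on $[0,T]$. Also $\Lip(v)\le3L$.

We have $F(\Gamma(t_i))=\kappa\tau^2$ and $F(\Gamma(t_i\pm\tau/2))=0$, while $|\Delta^2_{\tau/2}(R\circ\Gamma)(t_i)|\le\kappa\tau^2$. Convexity of the second function thus gives $\Delta^2_{\tau/2}v(t_i)\ge\kappa\tau^2$. Since $v$ is convex, its one-sided derivatives satisfy
$$v'_-(i\tau)-v'_+((i-1)\tau)\ge2\kappa\tau.$$
Summing over $i$, we find $2\kappa T\le6L$. If $\tau\le\kappa T/12$, this gives $S\ge\kappa T/(12k)$.
\end{proof}

The last lemma treats domains of higher dimension. In it, the cubes of Lemma \ref{l-w} are replaced by sections of a convex function, familiar from the Monge--Amp\`ere equation. Local controls are glued by taking a supremum, as in Perron's method.

\begin{lemma}\label{l-glue}
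Let $F,\tau,\eta$ be as in Lemma \ref{l-plate}, and let $0<\lambda\le\tau$. Let $B\subset\R^d$ be an open ball and $g:B\to\R^k$ a Lipschitz map with a Lipschitz control $u$. Assume that $\rank\nabla g<k$ almost everywhere, and put $v(x):=u(x)+\Lip(g)^2|x|^2$. Then
$$W:=\frac{\lambda^2}{8\eta}F(g/\lambda)$$
has a control $V$ on $B$ with $|V-v|\le\lambda^2$.
\end{lemma}

\begin{proof}
Let $B_0$ be the dense set of points of $B$ at which $u$ and $g$ are differentiable and $\rank\nabla g<k$. For $x\in B_0$, put
$$q_x(y):=v(y)-v(x)-\nabla v(x)\cdot(y-x),\qquad S_x:=\{y\in B:q_x(y)<\lambda^2\}.$$
Then $q_x$ controls $g$, and $S_x$ is open and convex. Each function $u+\xi\cdot g$ with $|\xi|\le1$ lies above its tangent at $x$. Therefore
$$q_x(y)\ge|g(y)-g(x)-\nabla g(x)(y-x)|+|g(y)-g(x)|^2.$$
The range of $\nabla g(x)$ lies in a hyperplane, and $\lambda\le\tau$. It follows that $g(S_x)/\lambda$ lies in a plate with center $g(x)/\lambda$. Let $\Phi_x$ be the function which Lemma \ref{l-plate} assigns to this plate; then $|\Phi_x|\le\eta$ on the plate. On $S_x$, define
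$$v_x:=v-\frac12q_x+\frac{\lambda^2}{8\eta}\Phi_x(g/\lambda).$$
The last term has modulus at most $\lambda^2/8$. The function $v-q_x$ is affine, and $\frac{\lambda^2}{8\eta}(\Phi_x\pm F)(\cdot/\lambda)$ are convex and $\frac12$-Lipschitz on the dilated plate. By Lemma \ref{l-comp}, $v_x\pm W$ are convex on $S_x$. Let
$$V(y):=\sup\{v_x(y):\ x\in B_0,\ y\in S_x\},$$
so that $V\le v+\lambda^2/8$.

The $q_x$ have a common Lipschitz constant. Hence each point of $B$ lies in an open ball $U\subset B$ on which every $q_x$ oscillates by less than $\lambda^2/4$. Pick $x_0\in U\cap B_0$. Then $q_{x_0}<\lambda^2/4$ on $U$, so $U\subset S_{x_0}$ and
$$V\ge v_{x_0}>v-\lambda^2/4\quad\text{on }U.$$
If $U\not\subset S_x$, then $q_x>3\lambda^2/4$ on $U$, and so $v_x<v-\lambda^2/4$ on $U\cap S_x$. Such $x$ do not affect the supremum. Thus
$$V=\sup\{v_x:\ x\in B_0,\ U\subset S_x\}\quad\text{on }U.$$
The functions $V\pm W$ are therefore convex on $U$. Being locally convex, they are convex on $B$.
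\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
For $j\ge1$, take the pattern \eqref{Z} with $N=N_j$ so large that Lemmas \ref{l-plate} and \ref{l-low} apply and $\eta_j\le2^{-j^2}$. Then $\sum_jj!\,\eta_j^\delta<\infty$ for every $\delta>0$. The function $f$ of Lemma \ref{l-sum} has the required modulus of continuity and satisfies (ii) and (iv).

To prove (i), suppose that $u$ and $u+f$ are convex on a ball $B$. Shrinking $B$, we may assume that $u$ is Lipschitz. Put
$$u_j(y):=\frac{u(\lambda_jy)}{j!\,\lambda_j^2}+\frac{|y|^2}j.$$
By Lemma \ref{l-sum}(b), $|y|^2/j-P_j$ is convex. So $u_j$ and $u_j+F_j+R_j$ are convex on $\lambda_j^{-1}B$. Lemma \ref{l-low} gives
$$\sum_{i=1}^k\Delta^2_{\lambda_je_i}u(\lambda_jz)\ge\Big(c_0-\frac{2k}j\Big)j!\,\lambda_j^2$$
for all $z\in\Z^k$ with $B(\lambda_jz,2\lambda_j)\subset B$. For large $j$, these $z$ include a cubical block of $m^k$ lattice points with $m\lambda_j\ge r$, where $r>0$ depends only on $B$. Sum the inequality over this block. Along each row in the direction $e_i$, the second differences telescope to at most $2\lambda_j\Lip(u)$. Hence
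$$\Big(c_0-\frac{2k}j\Big)j!\le\frac{2k\Lip(u)}{m\lambda_j}\le\frac{2k\Lip(u)}r,$$
which is false for large $j$.

Next we prove the sufficiency in (iii). Let $u$ control $g$, and let $B$ be an open ball with $\overline B\subset\Omega$. Then $u$ and $g$ are Lipschitz on $B$. By Lemma \ref{l-glue}, $f_j\circ g$ has on $B$ a control $8\,j!\,\eta_jV_j$ with $|V_j|\le\sup_B|v|+1$. The sum of these controls converges uniformly and controls $f\circ g$. So $f\circ g$ is locally DC, and hence DC by Remark \ref{r-dc}(iii).

For the necessity, write $g_i=a_i-b_i$ with $a_i,b_i$ convex, and suppose that $\rank\nabla g=k$ on a set of positive measure. Choose $x_0$ in this set at which all $a_i,b_i$ are differentiable. A convex function which is differentiable at $x_0$ differs from its tangent by a function whose Lipschitz constant on $B(x_0,r)$ tends to $0$ with $r$. Thus, on a small ball about $x_0$ in a suitable $k$-dimensional affine subspace, $g$ is a small Lipschitz perturbation of an invertible affine map. It maps that ball in a bi-Lipschitz way onto an open set. If $f\circ g$ were DC, parts (iii) and (iv) of Remark \ref{r-dc} would make $f$ locally DC on this open set, contrary to (i).
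\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] On a bounded $D$, the estimate \eqref{curve} implies \eqref{vz}. So (Q1) and (Q2) have negative answers. In comparison with \cite{VZ18}, convex curves are replaced by all DC curves, and indeed by all DC maps of rank less than $k$.
\item[(ii)] The hypotheses cannot be relaxed. For $k=1$ the identity is a DC curve. The choice $\omega(t)=Ct$ is impossible, because a function with Lipschitz gradient is DC.
\item[(iii)] The $C^1$ diffeomorphism $(y,t)\mapsto(y,t+f(y))$ of $\R^{k+1}$ is nowhere DC, yet both it and its inverse carry DC curves to DC curves. In dimensions at least three, a DC structure is therefore not determined by its curves.
\end{enumerate}
\end{remark}

\section{Applications}\label{s4}

We apply the preceding results to second-order differentiability (Subsection \ref{s41}) and to Sobolev spaces (Subsection \ref{s42}).

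\subsection{Second-Order Differentiability}\label{s41}

By Aleksandrov's theorem \cite{A39}, a convex function, and hence a DC function, has a second-order Taylor expansion almost everywhere. One may ask whether \eqref{vz} implies at least this much. The answer depends on the dimension.

\begin{theorem}\label{t-alex}
\begin{enumerate}
\item[\rm(i)] If $k=2$, every continuous function on $D$ satisfying the hypotheses of {\rm(Q2)} has a second-order Taylor expansion at almost every point.
\item[\rm(ii)] If $k\ge3$, there is a periodic $f\in C^1(\R^k)$ satisfying Theorem \ref{t-main}(ii) such that, at every $x\in\R^k$,
$$\limsup_{y\to x}\frac{|f(y)-f(x)-\nabla f(x)\cdot(y-x)|}{|y-x|^2}=\infty.$$
\end{enumerate}
\end{theorem}

For (ii) we need patterns which are spread over the whole space. A standard probabilistic argument supplies them.

\begin{lemma}\label{l-rand}
For every large integer $M$ and $\tau:=M^{-k/(k-1)}$, there is a pattern $(Z,\tau,\eta)$ with $\eta\lesssim\tau\log M$ such that each point of $\R^k$ lies within distance $\sqrt k/M$ of $Z$.
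\end{lemma}

\begin{proof}
Divide $[0,1)^k$ into $M^k$ equal cubes. In each concentric cube of half the side, choose a point uniformly and independently. Let $Z$ be the periodic extension of this set. Its points are at least $1/(2M)\ge\tau$ apart, and the covering property is clear.

Let $\mathcal S$ be the family of segments of length at most $1/2$ with endpoints in $(\tau/k)\Z^k\cap[-2,2]^k$. It has at most $M^C$ members. The $3\tau$-neighborhood of $\sigma\in\mathcal S$ has diameter less than $1$ and volume $\lesssim\tau^{k-1}=M^{-k}$. So the number $N_\sigma$ of points of $Z$ in it is a sum of independent $\{0,1\}$-valued variables, and $\mathbb EN_\sigma\lesssim1$. Hence $\mathbb Ee^{N_\sigma}\le e^{2\mathbb EN_\sigma}\lesssim1$. By Markov's inequality and the union bound, some realization satisfies $N_\sigma\lesssim\log M$ for all $\sigma\in\mathcal S$.

Split a segment of length at most $2$ into eight equal pieces. Each piece has an integer translate in the $\tau$-neighborhood of a member of $\mathcal S$. Thus the segment meets $\lesssim\log M$ of the balls $\overline B(z,3\tau/2)$, $z\in Z$, each in length at most $3\tau$.
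\end{proof}

\begin{proof}[Proof of Theorem \ref{t-alex}]
We begin with (ii). Since $k\ge3$, there is a $\theta$ with $(k-1)/k<\theta<(k-1)/2$. For large $j$, take the pattern of Lemma \ref{l-rand} with $M_j:=\lceil(j!)^\theta\rceil$. Then
$$\sum_jj!\,\eta_j<\infty,\qquad j!\,\tau_j^2M_j^2=j!\,M_j^{-2/(k-1)}\to\infty.$$
Let $f$ be given by Lemma \ref{l-sum}; it satisfies Theorem \ref{t-main}(ii).

Fix $x$, choose $z_j\in Z_j$ within distance $\sqrt k/M_j$ of $x/\lambda_j$, and put $h_j:=\tau_je_1/2$. Then $\Delta^2_{h_j}F_j(z_j)=-2\kappa\tau_j^2$. By Lemma \ref{l-sum}(b), for large $j$,
$$\big|\Delta^2_{\lambda_jh_j}f(\lambda_jz_j)\big|\ge\kappa\,j!\,\lambda_j^2\tau_j^2.$$
The three points involved lie within distance $C\lambda_j/M_j$ of $x$. If the upper limit in (ii) were finite, the left-hand side would be $O(\lambda_j^2/M_j^2)$. This contradicts $j!\,\tau_j^2M_j^2\to\infty$.

For (i), apply \eqref{vz} to segments. On each segment in $D$, the derivative of $f$ with respect to arc length has variation at most $b$. By Fubini's theorem, $\partial_e^2f$ is a locally finite measure for every direction $e$. By polarization, so is $\nabla^2f$. Lebesgue's differentiation theorem gives, at almost every $x$, a quadratic polynomial $P$ such that
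$$|\nabla^2(f-P)|(B(x,r))=o(r^2).$$
On a disc, $W^{2,1}$ embeds into $L^\infty$. Together with Poincar\'e's inequality, scaling and mollification, this yields affine functions $\ell_r$ with
$$\sup_{B(x,r)}|f-P-\ell_r|\lesssim|\nabla^2(f-P)|(B(x,2r))=o(r^2).$$
Then $\ell_r-\ell_{r/2}$ has value $o(r^2)$ at $x$ and gradient $o(r)$. Along dyadic radii, the $\ell_r$ thus converge to an affine function $\ell$, and $\sup_{B(x,r)}|f-P-\ell|=o(r^2)$.
\end{proof}

\subsection{Superposition Operators on Sobolev Spaces}\label{s42}

Bourdaud \cite{Bd91} characterized the functions of one variable which operate by composition on Sobolev spaces; see \cite{Bd22} for a survey and \cite{ST} for functions of bounded Hessian. A function of one variable which operates on $W^{2,p}\cap L^\infty(\R^n)$ for a single $p\ge1$ lies in $W^{2,p}_{\rm loc}(\R)$, and is therefore DC. In several variables, operating on all these spaces at once does not force a function to be DC.

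\begin{theorem}\label{t-sob}
Let $f$ be the nowhere DC function of Theorem \ref{t-main}, normalized by $f(0)=0$, and let $n\ge1$.
\begin{enumerate}
\item[\rm(i)] Let $X$ be a ball Banach function space such that $\cM$ is bounded on $X$ and on $X'$. For every bounded $g\in W^{2,1}_{\rm loc}(\R^n;\R^k)$ with $|\nabla^2g|\in X$,
$$\big\|\nabla^2(f\circ g)\big\|_X\lesssim(1+\|g\|_{L^\infty})\big\|\nabla^2g\big\|_X.$$
\item[\rm(ii)] For every $p\in[1,\infty)$ and every $g\in W^{2,p}\cap L^\infty(\R^n;\R^k)$,
$$\|f\circ g\|_{W^{2,p}}\lesssim(1+\|g\|_{L^\infty})\|g\|_{W^{2,p}}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
The mean of $\nabla g$ over a dyadic cube of side $R$ is $\lesssim\|g\|_{L^\infty}/R$. By \eqref{pot}, for almost every $x$ and all $R\in2^{\Z}$,
$$|\nabla g(x)|\lesssim R\,\cM(|\nabla^2g|)(x)+R^{-1}\|g\|_{L^\infty}.$$
Optimizing in $R$ gives the known pointwise inequality $|\nabla g|^2\lesssim\|g\|_{L^\infty}\cM(|\nabla^2g|)$ (see \cite{Ka}). Hence
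$$\|\nabla g\|_{X^2}^2\lesssim\|g\|_{L^\infty}\big\|\nabla^2g\big\|_X,$$
and (i) follows from \eqref{chain}. The last display covers $X=L^p$ for $p>1$. For $X=L^1$ and $g\in W^{2,1}\cap L^\infty$, it is the classical Gagliardo--Nirenberg inequality. Thus \eqref{chain} bounds the second derivatives in (ii). The lower-order terms are bounded because $f$ is Lipschitz and $f(0)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A39} A. D. Aleksandrov, Almost everywhere existence of the second differential of a convex function and some properties of convex surfaces connected with it (Russian), Leningrad State Univ. Ann. Math. Ser. 6 (1939), 3--35.

\bibitem{A49} A. D. Aleksandrov, On surfaces represented as the difference of convex functions (Russian), Izv. Akad. Nauk Kazakh. SSR Ser. Mat. Mekh. 3 (1949), 3--20.

\bibitem{AB} L. Ambrosio and J. Bertrand, DC calculus, Math. Z. 288 (2018), 1037--1080.

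\bibitem{BB} M. Ba\v c\'ak and J. M. Borwein, On difference convexity of locally Lipschitz functions, Optimization 60 (2011), 961--978.

\bibitem{Bo} J. Boman, Differentiability of a function and of its compositions with functions of one variable, Math. Scand. 20 (1967), 249--268.

\bibitem{Bd91} G. Bourdaud, Le calcul fonctionnel dans les espaces de Sobolev, Invent. Math. 104 (1991), 435--446.

\bibitem{Bd22} G. Bourdaud, An introduction to composition operators in Sobolev spaces, arXiv:2204.01118.

\bibitem{CJY} Y. Chen, H. Jia and D. Yang, Boundedness of fractional integrals on Hardy spaces associated with ball quasi-Banach function spaces, arXiv preprint, June 2022.

\bibitem{DVZ} J. Duda, L. Vesel\'y and L. Zaj\'\i\v cek, On d.c. functions and mappings, Atti Sem. Mat. Fis. Univ. Modena 51 (2003), 111--138.

\bibitem{Du} J. Duoandikoetxea, Fourier Analysis, Graduate Studies in Mathematics 29, Amer. Math. Soc., Providence, RI, 2001.

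\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, Berlin, 2001.

\bibitem{Ha} P. Hartman, On functions representable as a difference of convex functions, Pacific J. Math. 9 (1959), 707--713.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Ka} A. Ka\l amajska, Pointwise multiplicative inequalities and Nirenberg type estimates in weighted Sobolev spaces, Studia Math. 108 (1994), 275--290.

\bibitem{Ma} V. Maz'ya, Sobolev Spaces with Applications to Elliptic Partial Differential Equations, Second edition, Springer, Heidelberg, 2011.

\bibitem{Pr} I. M. Prudnikov, On the question of the representability of a function of two variables as the difference of convex functions, Sib. Math. J. 55 (2014), 1116--1125.

\bibitem{Ru} J. L. Rubio de Francia, Factorization and extrapolation of weights, Bull. Amer. Math. Soc. (N.S.) 7 (1982), 393--395.

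\bibitem{ST} G. Savar\'e and F. Tomarelli, Superposition and chain rule for bounded Hessian functions, Adv. Math. 140 (1998), 237--281.

\bibitem{SHYY} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, Hardy spaces for ball quasi-Banach function spaces, Dissertationes Math. 525 (2017), 1--102.

\bibitem{VZ89} L. Vesel\'y and L. Zaj\'\i\v cek, Delta-convex mappings between Banach spaces and applications, Dissertationes Math. 289 (1989).

\bibitem{VZ18} L. Vesel\'y and L. Zaj\'\i\v cek, A non-DC function which is DC along all convex curves, J. Math. Anal. Appl. 463 (2018), 167--175.

\end{thebibliography}
\end{document}
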